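\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vc}{{\boldsymbol c}}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

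\title[The open KPZ equation in the shock region: a short proof]{A short proof of the Laplace transform formula for the stationary measure of the open KPZ equation in the shock region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himwich and Wang expressed the finite-dimensional Laplace transform of the stationary measure of the open KPZ equation, in the shock region, as an integral against signed continuous dual Hahn measures with atoms. We give a short proof of their theorem and remove its smallness condition on the coefficients. The proof rests on one observation: the density and all the atoms of each measure can be combined into one integral over a vertical line. The Laplace transform then becomes a single multiple integral that is visibly holomorphic in the boundary parameters. We also give a short proof of their second theorem, the convergence of the height function of the open WASEP under the stationary measure.
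\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The open Kardar--Parisi--Zhang (KPZ) equation describes a random interface growing over $[0,1]$ with prescribed slopes at the endpoints. Formally,
\[
\partial_tH=\tfrac12\partial_x^2H+\tfrac12(\partial_xH)^2+\xi,\qquad \partial_xH|_{x=0}=u,\qquad \partial_xH|_{x=1}=-v,
\]
with $\xi$ a space-time white noise and $u,v\in\R$; see \cite{CS}. The process $H(t,\cdot)-H(t,0)$ has a unique invariant law, called the stationary measure. It is the law of $\B/\sqrt2+\zeta^{(u,v)}$, where $\B$ is a standard Brownian motion and $\zeta^{(u,v)}$ is independent of $\B$. The law of $\zeta^{(u,v)}$ has density
\begin{equation}\label{eq:RN}
\frac1{\wt K_{u,v}}\,e^{-2v\omega_1}\Big(\int_0^1e^{-2\omega_t}\,\d t\Big)^{-(u+v)},\qquad\omega\in C[0,1],
\end{equation}
with respect to that of $\B/\sqrt2$.

This description was reached in several steps. In the fan region $u+v>0$, Corwin and Knizel \cite{CK} computed the finite-dimensional Laplace transform in terms of the continuous dual Hahn process. Barraquand and Le Doussal \cite{BLD22}, Bryc, Kuznetsov, Wang and Weso{\l}owski \cite{BKWW}, and Bryc and Kuznetsov \cite{BK} passed from that transform to \eqref{eq:RN}. Invariance for all $u,v$ is due to Dunlap, Gu and Rosati \cite{DGR}, and uniqueness to Parekh \cite{Par}. Here \eqref{eq:RN} serves as a definition, and the equation itself is not used.

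\subsection{Finite-dimensional Laplace transform}

Himwich and Wang \cite[Theorem 2.1]{HW} extended the continuous dual Hahn formula to the shock region $u+v<0$, where the measures are signed and have atoms. Their proof decreases $\re u$ through a sequence of strips. At each boundary, some of the integrals obtained so far produce new residue terms, and these are matched with a classification of the paths through the atoms.

We also start from the fan region and continue analytically, but we rewrite the formula before continuing it. Set
\begin{equation}\label{eq:g}
g_a(w):=\frac{\Gamma(a+w)}{\Gamma(1-a+w)}.
\end{equation}
Up to a common constant, the even part of $wg_a(w)g_b(w)$ is the density of the marginal measure with parameters $a,b$, and its residues in the right half-plane are the atomic masses. An integral against this measure is therefore an integral over one vertical line lying to the right of all the atoms (Lemma \ref{lem:key}). Each transition kernel is a marginal measure times three Gamma factors, so the same lemma applies to it. After $d$ applications, the $d$-point formula becomes one integral over $(R+\i\R)^d$. For large $R$ no pole meets the contour as $u,v$ move, and one use of the identity theorem finishes the proof.

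Besides elementary complex analysis, the argument uses only the classical heat kernel of the exponential potential and two tabulated Bessel integrals. No result of \cite{HW} is used.

\begin{remark}
For $d=1$, our line integral is the inverse Laplace transform of the moment formula given by Yor's law of the exponential functional at an exponential time \cite{Yor}. See also the Laplace transform of the normalizing constant in \cite{BKWW}. Splitting an even integrand by the reflection formula is a classical device for the Kontorovich--Lebedev transform. What we add is that this splitting accounts for all the atoms and passes through the transition kernels.
\end{remark}

\begin{remark}
Ghosal, Matsui, Watanabe, Yang and Zhou \cite[Theorem 1.3]{GMWYZ} recently wrote the Laplace transform as a nested Barnes integral. Their formula holds for generic complex coefficients, a larger range than ours. It keeps the integrand of the fan region, so the contours must separate strings of poles and may depend on the preceding variables. Residue terms return when these contours are straightened. We change the integrand instead, and then one fixed line suffices.
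\end{remark}

\subsection{Convergence of the open WASEP}

The second theorem of Himwich and Wang \cite[Theorem 4.1]{HW} is the convergence of the stationary height function of the weakly asymmetric simple exclusion process with open boundaries (open WASEP). They prove it through asymptotics of Askey--Wilson signed measures. Schmid and Yang \cite{SY} obtain convergence in path space from the two-layer representation of Bryc \cite{Bryc}, a description of its weights by birth--death chains, and martingale estimates.

Our proof starts from the random walk representation of Enaud and Derrida \cite{ED}. This was used in the fan region by Barraquand and Le Doussal \cite{BLD23} and Himwich \cite{Him}. It is also the starting point of the proof for all $u,v$ in \cite[Theorem 4.8]{GMWYZ}, where the sum over the initial position of the walk is made entire by dividing by a $q$-Gamma function. In the shock region that sum diverges. We make it converge by taking a fixed number of finite differences with step of order $\sqrt n$, in the manner of Marchaud's fractional derivative. One elementary inequality and Donsker's theorem then give the result.

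\subsection*{Outline of the paper}
Section \ref{sec:statement} states the formulas for the Laplace transform and defines the auxiliary measures. Section \ref{sec:proof} proves these formulas, using a known computation in the fan region that is reproduced in Appendix \ref{sec:fan}. Section \ref{sec:WASEP} treats the open WASEP and is independent of Section \ref{sec:proof}.

\section{Finite-dimensional Laplace transforms}\label{sec:statement}

Fix $d\ge1$, points $0=x_0<x_1<\dots<x_d=1$, and coefficients $c_1,\dots,c_{d-1}>0$, $c_d\ge0$. For $u,v\in\C$ and $1\le k\le d$, write
\[
\Delta_k:=x_k-x_{k-1},\qquad s_k:=c_k+\dots+c_d,\qquad a_k:=u-\frac{s_k}2,\qquad b_k:=v+\frac{s_k}2.
\]
With $W:=-\sqrt2\,\B$ and $\calA:=\int_0^1e^{W_t}\d t$, set
\[
\wt\Psi_{u,v}(\vx,\vc):=\E\Big[\exp\Big(\frac12\sum_{k=1}^dc_kW_{x_k}+vW_1\Big)\calA^{-(u+v)}\Big],\qquad
\wt K_{u,v}:=\E\big[e^{vW_1}\calA^{-(u+v)}\big].
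\]
For real $u,v$, the Laplace transform $\E\exp(-\sum_kc_k\zeta^{(u,v)}_{x_k})$ equals $\wt\Psi_{u,v}(\vx,\vc)/\wt K_{u,v}$ by \eqref{eq:RN}.

The parameter sets are those of \cite{HW}:
\begin{align*}
\calD&:=\{(u,v)\in\C^2:\ \re u,\re v\notin\Z_{\le0},\text{ and }\re(u-v)\notin\Z\text{ if }\re u,\re v<0\},\\
\mathbb T_{u,v}&:=\{t\in\R:\ \re u+t/2\notin\Z_{\le0},\ \re v-t/2>0\}.
\end{align*}
Thus $-s_k\in\mathbb T_{u,v}$ means that $\re a_k\notin\Z_{\le0}$ and $\re b_k>0$.

The measures $\fp_t^{u,v}$ and kernels $\fp_{s,t}^{u,v}$ are defined in Section \ref{sec:measures}. We write them in a variable $w$ with $\re w>0$ or $w\in\i(0,\infty)$. The variable of \cite{HW} is $y=-4w^2$, so their weight $e^{-y/4}$ becomes $e^{w^2}$. Define
\begin{align*}
K_{u,v}&:=\int e^{w^2}\,\fp_0^{u,v}(\d w),\\
\Psi_{u,v}(\vx,\vc)&:=\int\exp\Big(\sum_{k=1}^d\Delta_kw_k^2\Big)\,\fp^{u,v}_{-s_1}(\d w_1)\prod_{k=1}^{d-1}\fp^{u,v}_{-s_k,-s_{k+1}}(w_k,\d w_{k+1}).
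\end{align*}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $(u,v)\in\calD$, then $K_{u,v}=\wt K_{u,v}$.
\item If $-s_1,\dots,-s_d\in\mathbb T_{u,v}$, then $\Psi_{u,v}(\vx,\vc)=\wt\Psi_{u,v}(\vx,\vc)$.
\end{enumerate}
In particular, for real $u,v$ satisfying both assumptions,
\[
\E\exp\Big(-\sum_{k=1}^dc_k\zeta^{(u,v)}_{x_k}\Big)=\frac{\Psi_{u,v}(\vx,\vc)}{K_{u,v}}.
\]
\end{theorem}

This is \cite[Theorem 2.1]{HW} without the hypothesis $c_1+\dots+c_{d-1}<1$. The proof also gives a formula with no atoms. We write $\Gamma(a,b)=\Gamma(a)\Gamma(b)$ and $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$, with independent signs when $\pm$ occurs twice. Vertical lines are oriented upward. With $g_a$ as in \eqref{eq:g}, put
\[
V_c(z,w):=\frac{\Gamma(c/2\pm(z-w))}{\Gamma(c)}\,g_{c/2}(z+w)
\]
and
\[
J_R(u,v):=\int_{(R+\i\R)^d}g_{a_1}(w_1)\,g_{b_d}(w_d)\prod_{k=1}^{d-1}V_{c_k}(w_k,w_{k+1})\prod_{k=1}^de^{\Delta_kw_k^2}\,\frac{w_k\,\d w_k}{\pi\i}.
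\]

\begin{theorem}\label{thm:contour}
For all $u,v\in\C$ and $R>\max\{0,-\re a_1,-\re b_d\}$,
\[
\frac{\wt\Psi_{u,v}(\vx,\vc)}{\Gamma(1-u-v)}=J_R(u,v).
\]
\end{theorem}

\subsection{Auxiliary measures}\label{sec:measures}

We recall the definitions of \cite[Section 2.1]{HW}. Write $[a]_j=a(a+1)\cdots(a+j-1)$, with several arguments denoting a product. Let
\[
\varrho(\d w):=\frac{\d w}{2\pi\i\,\Gamma(\pm2w)}\quad\text{on }\i(0,\infty).
\]
In the variable $y$, this is $\d y/(8\pi\sqrt y\,|\Gamma(\i\sqrt y)|^2)$ on $(0,\infty)$.

\subsubsection{Marginal measures}
For $(a,b)\in\calD$, set
\[
\fm_{a,b}:=\frac{\Gamma(a\pm w,b\pm w)}{\Gamma(a+b)}\varrho(\d w)+\sum_{0\le j<-\re a}m_j(a,b)\,\delta_{-a-j}+\sum_{0\le j<-\re b}m_j(b,a)\,\delta_{-b-j},
\]
where
\[
m_j(a,b):=-\frac{\Gamma(b-a-j)}{\Gamma(1-2a-j)}\,\frac{[a+b]_j\,(2a+2j)}{j!}.
\]
The marginal measure is $\fp_t^{u,v}:=\fm_{u+t/2,\,v-t/2}$. In particular $\fp_{-s_k}^{u,v}=\fm_{a_k,b_k}$.

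\subsubsection{Transition kernels}
Let $s<t$ belong to $\mathbb T_{u,v}$. The starting point $z$ is either imaginary or one of the atoms $-(u+s/2+j)$ of $\fp_s^{u,v}$. Write
\[
\theta=(t-s)/2,\qquad a=\theta-z,\qquad b=v-t/2.
\]
In both cases the continuous part of $\fp^{u,v}_{s,t}(z,\cdot)$ is
\begin{equation}\label{eq:cont}
\frac{\Gamma(\theta\pm z\pm w,\ b\pm w)}{\Gamma(2\theta,\ b+\theta\pm z)}\,\varrho(\d w).
\end{equation}
If $z$ is imaginary, there is no other part. If $z=-(u+s/2+j)$, then $a=u+t/2+j$, and for $0\le n<-\re a$ the kernel gives the point $-a-n$ the mass
\begin{equation}\label{eq:disc}
(-1)^n\frac{\Gamma(b-a,\ 2z)}{\Gamma(b+\theta+z,\ -2a)}\,\frac{[2a,\ a+b,\ 2\theta]_n}{[1,\ 1+a-b,\ 1-2z]_n}\,\frac{2a+2n}{2a}.
\end{equation}

All these cases are contained in the single formula
\begin{equation}\label{eq:kernel}
\fp_{s,t}^{u,v}(z,\d w)=\frac{\Gamma(\theta+z\pm w)}{\Gamma(2\theta,\ b+\theta+z)}\ \fm_{\theta-z,\,b}(\d w).
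\end{equation}
For the continuous part this is immediate. For the atoms, apply $\Gamma(x-n)=(-1)^n\Gamma(x)/[1-x]_n$ with $x=b-a$, $x=2z$ and $x=1-2a$. This turns \eqref{eq:disc} into
\[
m_n(a,b)\,\frac{\Gamma(2z-n,\ 2\theta+n)}{\Gamma(2\theta,\ b+\theta+z)},
\]
and the numerator is $\Gamma(\theta+z\pm w)$ at $w=-a-n$.

\begin{remark}\label{rem:cont}
Under the assumptions of Theorem \ref{thm:main}, each of $K_{u,v}$ and $\Psi_{u,v}$ is a finite sum of integrals over powers of $\i(0,\infty)$. In the formulas for $\fm_{a,b}$ and in \eqref{eq:kernel}, no Gamma function in a numerator meets a pole. By Stirling's formula, the integrands are bounded by $M\prod_ke^{M|w_k|-\Delta_k|w_k|^2}$, with $M$ locally uniform in $\im u$. Neither the assumptions nor the number of atoms depend on $\im u$. Hence the integrals converge absolutely and are continuous in $\im u$.
\end{remark}

\section{Proofs of the Laplace transform formulas}\label{sec:proof}

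As observed in \cite{HW}, the function $\wt\Psi_{u,v}$ is entire in $(u,v)$. Indeed $|\log\calA|\le\|W\|$, where $\|\cdot\|$ is the supremum norm. So the random variable defining $\wt\Psi_{u,v}$ is entire and is bounded, locally uniformly in $(u,v)$, by the integrable variable $e^{M\|W\|}$.

We need one estimate. By Stirling's formula, $g_a(w)$ grows at most polynomially in any vertical strip on which $\re(a+w)$ is bounded below by a positive number, locally uniformly in $a$. Also $|\Gamma(c/2\pm\i y)|\le\Gamma(c/2)^2$ for real $y$. Consequently,
\begin{equation}\label{eq:poly}
|V_c(z,w)|\le M(1+|z|+|w|)^M
\end{equation}
when $\re z=\re w$ stays in a compact subset of $(-c/4,\infty)$.

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
Let $(a,b)\in\calD$ with $a+b\notin\Z$, and let $R\ge0$ satisfy $R>-\re a$ and $R>-\re b$. Let $f$ be meromorphic near the strip $\{0\le\re w\le R\}$, with $f(w)=f(-w)$ for almost every $w\in\i\R$. Suppose that $f(w)/\Gamma(1-b+w)$ has no pole in the strip and is $O(e^{-\epsilon|w|^2})$ there for some $\epsilon>0$. Then
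\[
\int f\,\d\fm_{a,b}=\Gamma(1-a-b)\int_{R+\i\R}g_a(w)g_b(w)f(w)\,\frac{w\,\d w}{\pi\i}.
\]
\end{lemma}

\begin{proof}
Move the line on the right-hand side to $\i\R$, as the Gaussian decay permits. The only possible poles in the strip are those of $\Gamma(a+w)\Gamma(b+w)$, and these are the atoms of $\fm_{a,b}$. Since $(a,b)\in\calD$, they are simple and none lies on $\i\R$. The function $f$ is finite at each of them, because $\Gamma(1-b+w)$ is. The pole $w=-a-j$ contributes
\[
\frac{\Gamma(1-a-b)}{\Gamma(1-a-b-j)}\,\frac{(-1)^j}{j!}\,\frac{\Gamma(b-a-j)}{\Gamma(1-2a-j)}\,(-2a-2j)\,f(-a-j).
\]
The first quotient is $(-1)^j[a+b]_j$, so this equals $m_j(a,b)f(-a-j)$. Symmetrically, the pole $w=-b-j$ contributes $m_j(b,a)f(-b-j)$.

It remains to fold the integral over $\i\R$ onto $\i(0,\infty)$. The reflection formula gives
\[
g_a(w)=\frac{\sin\pi(a-w)}\pi\,\Gamma(a\pm w),\qquad \frac1{\Gamma(\pm2w)}=-\frac{2w\sin2\pi w}{\pi}.
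\]
Moreover,
\[
\sin\pi(a-w)\sin\pi(b-w)-\sin\pi(a+w)\sin\pi(b+w)=-\sin\pi(a+b)\sin2\pi w.
\]
Therefore, on $\i(0,\infty)$,
\[
\big(g_a(w)g_b(w)-g_a(-w)g_b(-w)\big)\frac{w\,\d w}{\pi\i}=\frac{\sin\pi(a+b)}\pi\,\Gamma(a\pm w,b\pm w)\,\varrho(\d w).
\]
Multiplied by $\Gamma(1-a-b)$, this is the continuous part of $\fm_{a,b}$. Since $f$ is even on $\i\R$, the lemma follows.
\end{proof}

\subsection{The denominator and the numerator}

When $d=1$ and $c_1=0$, the quantities $\Psi_{u,v}$ and $\wt\Psi_{u,v}$ reduce to $K_{u,v}$ and $\wt K_{u,v}$. We use this convention for part (i) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:line}
Assume either that $d=1$, $c_1=0$ and $(u,v)\in\calD$, or that $-s_1,\dots,-s_d\in\mathbb T_{u,v}$. If $u+v\notin\Z$ and $R>\max\{0,-\re a_1,-\re b_d\}$, then
\[
\Psi_{u,v}(\vx,\vc)=\Gamma(1-u-v)\,J_R(u,v).
\]
\end{proposition}

\begin{proof}
For $d=1$, this is Lemma \ref{lem:key} with $f(w)=e^{w^2}$. So let $d\ge2$, in which case $\re b_k>0$ for all $k$. We compare the inner integrals of $\Psi_{u,v}$ and of $J_R$. Set $f_d:=1$, $G_d:=g_{b_d}$, and, for $k<d$,
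\begin{align*}
f_k(z)&:=\int e^{\Delta_{k+1}w^2}f_{k+1}(w)\,\fp^{u,v}_{-s_k,-s_{k+1}}(z,\d w),\\
G_k(z)&:=\int_{z+\i\R}V_{c_k}(z,w)\,e^{\Delta_{k+1}w^2}G_{k+1}(w)\,\frac{w\,\d w}{\pi\i}.
\end{align*}
The function $f_k$ is defined on $\i\R$ and at the atoms of $\fm_{a_k,b_k}$. It is even on $\i\R$, because \eqref{eq:cont} is even in $z$. In $G_k$, substitute $w=z+\i y$. Then \eqref{eq:poly} and the Gaussian factor show, by backward induction, that $G_k$ is holomorphic on a half-plane $\re z>-\eta$ with $\eta>0$, and grows at most polynomially in vertical strips.

We claim that
\begin{equation}\label{eq:claim}
f_k=G_k/g_{b_k}\quad\text{almost everywhere on $\i\R$ and at every atom of $\fm_{a_k,b_k}$.}
\end{equation}
This holds for $k=d$. Assume it for $k+1$. Let $z$ be imaginary or an atom of $\fm_{a_k,b_k}$, with $b_k-z\notin\Z$. This condition excludes at most one imaginary point. It excludes no atom, since $b_k-(-a_k-j)=u+v+j$.

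The atoms of $\fp^{u,v}_{-s_k,-s_{k+1}}(z,\cdot)$ are among those of $\fm_{a_{k+1},b_{k+1}}$. Hence \eqref{eq:kernel} and the induction hypothesis give
\[
f_k(z)=\frac{\int f\,\d\fm_{c_k/2-z,\,b_{k+1}}}{\Gamma(c_k)\,\Gamma(b_k+z)},\qquad
f(w):=\Gamma\Big(\frac{c_k}2+z\pm w\Big)e^{\Delta_{k+1}w^2}\frac{G_{k+1}(w)}{g_{b_{k+1}}(w)}.
\]
We apply Lemma \ref{lem:key} with
\[
a=c_k/2-z,\qquad b=b_{k+1},\qquad a+b=b_k-z,
\]
on the line $\re w=\re z$, which lies to the right of $-a$ and $-b$. The function $f$ is even almost everywhere on $\i\R$, because $f_{k+1}$ is. Furthermore,
\[
\frac{f(w)}{\Gamma(1-b+w)}=\Gamma\Big(\frac{c_k}2+z\pm w\Big)e^{\Delta_{k+1}w^2}\frac{G_{k+1}(w)}{\Gamma(b+w)}
\]
is holomorphic with Gaussian decay for $0\le\re w\le\re z$. So the lemma applies. By the definitions,
\[
g_{c/2-z}(w)\,\Gamma(c/2+z\pm w)=\Gamma(c)\,V_c(z,w),
\]
and we obtain
\[
f_k(z)=\frac{\Gamma(1-b_k+z)}{\Gamma(b_k+z)}\,G_k(z)=\frac{G_k(z)}{g_{b_k}(z)}.
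\]
This proves \eqref{eq:claim}.

Finally, apply Lemma \ref{lem:key} to $\fm_{a_1,b_1}$ and $f=e^{\Delta_1w^2}G_1/g_{b_1}$, whose hypotheses hold for the same reasons. Since $a_1+b_1=u+v$,
\[
\Psi_{u,v}(\vx,\vc)=\int e^{\Delta_1w^2}f_1\,\d\fm_{a_1,b_1}=\Gamma(1-u-v)\int_{R+\i\R}g_{a_1}(w)e^{\Delta_1w^2}G_1(w)\,\frac{w\,\d w}{\pi\i}.
\]
Expanding $G_1$ shows that the last integral is $J_R(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contour}]
Fix $R>0$. The parameters $u,v$ enter $J_R$ only through $g_{a_1}(w_1)g_{b_d}(w_d)$. By the polynomial bounds above, $J_R$ is holomorphic on the convex open set
\[
U_R:=\{(u,v):\ \re a_1>-R,\ \re b_d>-R\}.
\]
On the open subset where $\re a_1>0$, $\re b_d>0$ and $u+v\notin\Z$, Lemma \ref{lem:fan} and Proposition \ref{prop:line} give
\[
\wt\Psi_{u,v}=\Psi_{u,v}=\Gamma(1-u-v)J_R(u,v).
\]
Since $\wt\Psi_{u,v}/\Gamma(1-u-v)$ is entire, it equals $J_R$ throughout $U_R$.
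\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $u+v\notin\Z$, both parts follow by comparing Proposition \ref{prop:line} with Theorem \ref{thm:contour} for large $R$. If $u+v\in\Z$, replace $u$ by $u+\i\epsilon$ and let $\epsilon\to0$, using Remark \ref{rem:cont}.
\end{proof}

\section{Convergence of the open WASEP under the stationary measure}\label{sec:WASEP}

The open ASEP is an irreducible Markov chain on $\{0,1\}^n$. Particles jump to vacant neighboring sites, to the right at rate $1$ and to the left at rate $q\in(0,1)$. They enter and leave at site $1$ with rates $\alpha$ and $\gamma$, and at site $n$ with rates $\delta$ and $\beta$. We take
\begin{equation}\label{eq:rates}
\alpha=\frac1{1+C},\qquad\gamma=\frac{qC}{1+C},\qquad\beta=\frac1{1+A},\qquad\delta=\frac{qA}{1+A},\qquad A,C>0.
\end{equation}
This is the case $B=D=-q$ in the notation of \cite{HW}. The open WASEP corresponds to
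\[
q=e^{-2/\sqrt n},\qquad A=q^v,\qquad C=q^u.
\]
For a configuration $\tau$, let $h_n\in C[0,1]$ interpolate linearly the values $h_n(i/n)=n^{-1/2}\sum_{j\le i}(2\tau_j-1)$. Write $\E_n$ for expectation under the stationary measure of the open WASEP.

\begin{theorem}\label{thm:WASEP}
Let $u,v\in\R$. If $F:C[0,1]\to\R$ is continuous and $|F(h)|\le Me^{M\|h\|}$ for some $M$, then
\[
\lim_{n\to\infty}\E_nF(h_n)=\E F\big(\B/\sqrt2+\zeta^{(u,v)}\big).
\]
\end{theorem}

The step function used in \cite{HW} differs from $h_n$ by at most $n^{-1/2}$. So the theorem gives weak convergence in path space and convergence of all finite-dimensional Laplace transforms. It therefore contains \cite[Theorem 4.1]{HW}.

\subsection{A random walk representation in both regions}

Under $\E$, let $\tau_1,\tau_1',\dots,\tau_n,\tau_n'$ be independent fair Bernoulli variables, and set
\[
S_i:=\sum_{j\le i}(\tau_j-\tau_j'),\qquad\Sigma:=\sum_{i=0}^nq^{S_i},\qquad\phi(\lambda):=\prod_{i=0}^n\big(1-\lambda q^{S_i}\big)_+.
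\]
We use the following result of Enaud and Derrida \cite{ED}, in the form given in \cite[Section 2]{BLD23}. If $AC<1$, the stationary probability of $\tau$ for the rates \eqref{eq:rates} is proportional to
\begin{equation}\label{eq:ED}
\E\Big[A^{S_n}\sum_{m\in\Z}(AC)^m\phi(q^m)\ \Big|\ \tau\Big].
\end{equation}

Put $\sigma:=u+v$, and fix an integer $N\ge1$ with $\sigma+N>0$. Let $\ell:=\lceil\sqrt n\rceil$ and $Q:=q^\ell$, so that $e^{-4}\le Q\le e^{-2}$ and $Q\to e^{-2}$. Define $p_j(Q)$ and $\phi^\sharp$ by
\[
\prod_{k=0}^{N-1}(1-Q^kx)=\sum_{j=0}^Np_j(Q)\,x^j,\qquad\phi^\sharp(\lambda):=\sum_{j=0}^Np_j(Q)\,\phi(Q^{-j}\lambda).
\]

\begin{lemma}\label{lem:bound}
There is a constant $M$, depending only on $N$, such that $|\phi^\sharp(\lambda)|\le M(\lambda\Sigma)^Ne^{-\lambda\Sigma}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
We have $\sum_j|p_j|\le2^N$ and $0\le\phi(\lambda)\le e^{-\lambda\Sigma}$. This settles the case $\lambda\Sigma\ge Q^N$.

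If $\lambda\Sigma<Q^N$, all the arguments $Q^{-j}\lambda$ lie in $[0,1/\Sigma]$. There $\phi(x)$ is a polynomial $\sum_ke_k(-x)^k$ with $0\le e_k\le\Sigma^k/k!$. Passing from $\phi$ to $\phi^\sharp$ multiplies its $k$th term by $\sum_jp_jQ^{-jk}$. This factor vanishes for $k<N$, and its modulus is always at most $2^NQ^{-Nk}$. Hence
\[
|\phi^\sharp(\lambda)|\le2^N\sum_{k\ge N}\frac{(Q^{-N}\lambda\Sigma)^k}{k!}\le2^Ne\,(Q^{-N}\lambda\Sigma)^N,
\]
which suffices because $e^{-\lambda\Sigma}\ge e^{-1}$.
\end{proof}

\begin{proposition}\label{prop:rep}
For the open WASEP with any $u,v\in\R$, and any function $F$,
\[
\E[F(h_n)Z_n]=\E_nF(h_n)\cdot\E Z_n,\qquad\text{where}\quad Z_n:=q^{vS_n}\frac2{\sqrt n}\sum_{m\in\Z}(nq^m)^\sigma\phi^\sharp(q^m).
\]
\end{proposition}

\begin{proof}
Keep $n,q,A$ fixed and let $C$ vary. Consider
\[
\pi_C(\tau):=\E\Big[A^{S_n}\sum_{m\in\Z}(AC)^m\phi^\sharp(q^m)\ \Big|\ \tau\Big].
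\]
The terms with $m\le0$ vanish, since $S_0=0$. By Lemma \ref{lem:bound}, $\pi_C(\tau)$ is a power series in $C$ that converges for $|AC|<q^{-N}$.

For $0<AC<1$, shifting $m$ by $j\ell$ in the $j$th term of $\phi^\sharp$ shows that $\pi_C$ equals \eqref{eq:ED} times the constant $\sum_jp_j(AC)^{j\ell}$. So $\pi_C\mathcal L_C=0$, where $\mathcal L_C$ is the generator. The entries of $(1+C)\mathcal L_C$ are polynomials in $C$. The equation $\pi_C\mathcal L_C=0$ therefore holds for all $0<AC<q^{-N}$, and in particular for $AC=q^\sigma$. By irreducibility, $\pi_C$ is a scalar multiple of the stationary measure, which is the assertion.
\end{proof}

\subsection{Convergence of the weights}

\begin{proof}[Proof of Theorem \ref{thm:WASEP}]
Let $W^n$ interpolate linearly the values $W^n_{i/n}=-2S_i/\sqrt n$, so that $q^{S_i}=\exp(W^n_{i/n})$. Put $\calA_n:=\Sigma/n$, which lies between $e^{-\|W^n\|}$ and $2e^{\|W^n\|}$.

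For $\lambda>0$, let $\hat\lambda$ be the largest point of $\{nq^m:m\in\Z\}$ not exceeding $\lambda$. Then $e^{-2}\lambda\le q\lambda\le\hat\lambda\le\lambda$, and
\[
Z_n=e^{vW^n_1}\int_0^\infty\hat\lambda^{\sigma}\,\phi^\sharp(\hat\lambda/n)\,\frac{\d\lambda}\lambda.
\]
By Lemma \ref{lem:bound},
\begin{equation}\label{eq:dom}
|\hat\lambda^{\sigma}\phi^\sharp(\hat\lambda/n)|\le M\lambda^{\sigma+N}\calA_n^N\exp(-e^{-2}\lambda\calA_n).
\end{equation}
Integrating, we find a constant $M'$ independent of $n$ such that
\begin{equation}\label{eq:UI}
|Z_n|\le M'e^{vW_1^n}\calA_n^{-\sigma}\le2^{|\sigma|}M'e^{(|v|+|\sigma|)\|W^n\|}.
\end{equation}

Suppose that $W^n$ converges uniformly to a path $W$. Then $\calA_n\to\calA=\int_0^1e^{W_t}\d t$, and $\phi(\lambda/n)\to e^{-\lambda\calA}$ locally uniformly in $\lambda$. Dominated convergence, justified by \eqref{eq:dom}, and the substitution $\lambda\mapsto\lambda/\calA$ give
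\begin{equation}\label{eq:limit}
Z_n\to\kappa(\sigma)\,e^{vW_1}\calA^{-\sigma},\qquad\kappa(\sigma):=\int_0^\infty\lambda^{\sigma-1}\sum_{j=0}^Np_j(e^{-2})\exp(-e^{2j}\lambda)\,\d\lambda.
\end{equation}
The sum in $\kappa$ is $O(\lambda^N)$ at the origin, so $\kappa$ is holomorphic for $\re\sigma>-N$. Termwise integration for $\re\sigma>0$ shows that
\[
\kappa(\sigma)=\Gamma(\sigma)\prod_{k=0}^{N-1}\big(1-e^{-2(\sigma+k)}\big).
\]
The real zeros of the product are simple and lie at $0,-1,\dots,1-N$, where they cancel the poles of $\Gamma$. Thus $\kappa(\sigma)\ne0$ for every real $\sigma>-N$.

Now set $S_i':=\sum_{j\le i}(\tau_j+\tau_j'-1)$. The pair $(S,S')$ is a simple random walk on $\Z^2$, and $h_n(i/n)=(S_i+S_i')/\sqrt n$. By Donsker's theorem,
\[
(W^n,h_n)\Rightarrow\big(-\sqrt2\,\B',\ (\B+\B')/\sqrt2\big),
\]
with $\B,\B'$ independent standard Brownian motions. By Skorokhod's representation we may assume that this convergence is almost sure.

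The maximal form of Hoeffding's inequality bounds every exponential moment of $\|W^n\|$ and $\|h_n\|$ uniformly in $n$. Together with \eqref{eq:UI}, this makes $F(h_n)Z_n$ uniformly integrable. From \eqref{eq:limit} and \eqref{eq:RN} we conclude that
\[
\E[F(h_n)Z_n]\to\kappa(\sigma)\,\wt K_{u,v}\,\E F\big(\B/\sqrt2+\zeta^{(u,v)}\big).
\]
Taking $F=1$ gives $\E Z_n\to\kappa(\sigma)\wt K_{u,v}\ne0$. The theorem now follows from Proposition \ref{prop:rep}.
\end{proof}

\appendix

\section{The identity in the fan region}\label{sec:fan}

The following computation is that of \cite[Section 2]{BKWW} and \cite{BLD22}, written in our normalization.

Let $\chi_w(\xi):=2K_{2w}(2e^{\xi/2})$, where $K_\nu$ is the modified Bessel function of the second kind. For imaginary $w$ we have $|\chi_w|\le\chi_0$. We quote two classical facts.

First, the process $Y=\xi+W$, killed at rate $e^{Y}$, has transition density
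\begin{equation}\label{eq:heat}
\mathsf k_t(\xi,\xi')=\int e^{tw^2}\chi_w(\xi)\chi_w(\xi')\,\varrho(\d w).
\end{equation}
See \cite[Example 4.5]{SouYak} and \cite[Section 3]{BKWW}. In terms of the kernel $p_t$ of the latter, $\mathsf k_t(\xi,\xi')=\frac12p_{t/4}(\xi/2+\log2,\ \xi'/2+\log2)$.

Second, for imaginary $w,z$, for $\re a>0$ and for $c>0$,
\begin{equation}\label{eq:Mellin}
\int_\R e^{a\xi}\chi_w(\xi)\,\d\xi=\Gamma(a\pm w),\qquad
\int_\R e^{c\xi/2}\chi_z(\xi)\chi_w(\xi)\,\d\xi=\frac{\Gamma(c/2\pm z\pm w)}{\Gamma(c)}.
\end{equation}
These are \cite[6.8 (26), (48)]{Erd}.

\begin{lemma}\label{lem:fan}
If $\re a_1>0$ and $\re b_d>0$, then $\Psi_{u,v}(\vx,\vc)=\wt\Psi_{u,v}(\vx,\vc)$.
\end{lemma}

\begin{proof}
The sum $u+v=a_1+\frac12\sum_{k<d}c_k+b_d$ has positive real part, so
\[
\Gamma(u+v)\calA^{-(u+v)}=\int_\R e^{(u+v)\xi_0}\exp(-e^{\xi_0}\calA)\,\d\xi_0.
\]
The factor $\exp(-e^{\xi_0}\calA)$ is the probability, given $W$, that $\xi_0+W$ survives until time $1$. By the Markov property,
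\[
\Gamma(u+v)\wt\Psi_{u,v}=\int_{\R^{d+1}}\exp\Big(a_1\xi_0+\sum_{k<d}\frac{c_k\xi_k}2+b_d\xi_d\Big)\prod_{k=1}^d\mathsf k_{\Delta_k}(\xi_{k-1},\xi_k)\,\d\xi_0\cdots\d\xi_d.
\]
Insert \eqref{eq:heat} and integrate in $\xi_0,\dots,\xi_d$ using \eqref{eq:Mellin}. Fubini's theorem applies because $|\chi_w|\le\chi_0$ and $\int e^{tw^2}\varrho(\d w)<\infty$ for $t>0$. The result is
\[
\int\Gamma(a_1\pm w_1,\ b_d\pm w_d)\prod_{k=1}^{d-1}\frac{\Gamma(c_k/2\pm w_k\pm w_{k+1})}{\Gamma(c_k)}\prod_{k=1}^de^{\Delta_kw_k^2}\varrho(\d w_k).
\]
This is $\Gamma(u+v)\Psi_{u,v}$. Indeed, the auxiliary measures have no atoms in this range, and the factors $\Gamma(b_k\pm w_k)$ with $k<d$ cancel in the product of $\fm_{a_1,b_1}$ with the kernels \eqref{eq:cont}.
\end{proof}

\end{document}
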